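\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\title{\bf Energy quantization for planar Ginzburg--Landau vortices with a nonpositively curved vacuum manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $F\geq0$ be a potential which vanishes nondegenerately on a closed manifold $N$ of nonpositive curvature. Let $u_\e$ be solutions of $\e^2\Delta u=\nabla F(u)$ in a planar domain. Neither symmetry of $F$ nor minimality of $u_\e$ is assumed. If $\pi_1(N)$ is hyperbolic, we prove that for the Dirichlet problem on a strictly star-shaped domain, along a subsequence,
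$$E_\e(u_\e)=\frac1{4\pi}\sum_j\ell_j^2\,|\log\e|+O(1),$$
where $\ell_j$ is the length of a closed geodesic attached to the $j$-th vortex. When $N$ is a curve, this answers a question of Mironescu and Shafrir. We also prove quantization for entire solutions and for solutions without boundary conditions.

If $\pi_1(N)$ contains $\mathbb Z^2$, quantization fails for some potential. Thus, for real analytic $N$, it holds for all potentials if and only if $\pi_1(N)$ is hyperbolic. We end with a polynomial potential for a flat torus which has stable vortices whose energies fill an interval.
\end{abstract}

\section{Introduction}
Let $N\subset\R^M$ be a closed connected smooth submanifold of positive dimension, with the induced metric. We call $F\in C^\infty(\R^M)$ a \emph{potential for $N$} if $F\geq0$, $F^{-1}(0)=N$, and $D^2F(y)$ is positive definite on $(T_yN)^\perp$ for every $y\in N$.

For a map $u$ from a domain $\Omega\subset\R^2$ to $\R^M$ and for $\e>0$, we set
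$$V=\frac{F(u)}{\e^2},\qquad e_\e(u)=\frac12|\nabla u|^2+V,\qquad E_\e(u,\Omega)=\int_\Omega e_\e(u)\,dx.$$
The critical points of the Ginzburg--Landau energy $E_\e$ satisfy
\begin{equation}\label{eq}
\e^2\Delta u=\nabla F(u).
\end{equation}

The classical case is $N=S^1$ and $F=\frac14(1-|u|^2)^2$. Bethuel, Brezis and H\'elein \cite[Chapter X]{BBH} showed that arbitrary solutions with fixed boundary values on a star-shaped domain subconverge to a harmonic map with finitely many vortices, of degrees $D_j$. Comte and Mironescu \cite{CM} then proved that the energy is quantized:
\begin{equation}\label{cm}
E_\e(u_\e,\Omega)=\pi\sum_jD_j^2\,|\log\e|+O(1).
\end{equation}
For entire solutions with $\int F(u)<\infty$, Brezis, Merle and Rivi\`ere \cite{BMR} proved that $\int F(u)=\frac\pi2D^2$ with $D$ an integer. These are two-dimensional facts: Pigati and Stern \cite{PS} showed that quantization fails on domains of higher dimension.

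The classical theory of non-minimizing solutions uses the conservation law $\operatorname{div}(u\times\nabla u)=0$, which comes from the rotation invariance of $F$. A general potential has no such law. Two cases have been studied.

For minimizers, comparison arguments are available. Canevari \cite{C} and Monteil, Rodiac and Van Schaftingen \cite{MRV} showed for general $N$ that the coefficient of $|\log\e|$ is a sum of terms $\ell^2/4\pi$, where $\ell$ is the length of a closed geodesic. See \cite{CFW} for minimizers in higher dimensions.

For arbitrary critical points, Mironescu and Shafrir \cite{MS} treated the case where $N$ is a simple closed curve in $\R^2$. They extended the convergence theorem of \cite{BBH} and proved the bound $E_\e\leq C(|\log\e|+1)$. They left open the problem of extending (\ref{cm}) to their setting \cite[Section 1]{MS}.

This leaves two questions. Is the energy of arbitrary critical points quantized when $F$ has no symmetry? If so, for which $N$? We answer the first question, and we answer the second for real analytic $N$ of nonpositive curvature. The relevant condition is

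\medskip
{\bf (H)} The sectional curvature of $N$ is nonpositive and $\pi_1(N)$ is hyperbolic in the sense of Gromov.
\medskip

\noindent It holds for closed curves and for negatively curved manifolds. In nonpositive curvature, $\pi_1(N)$ is hyperbolic exactly when the universal cover $\tilde N$ contains no isometrically embedded Euclidean plane \cite[III.H.1.5]{BH}.

\begin{thm}\label{t1}
Assume {\rm(H)} and let $F$ be a potential for $N$. Let $\Omega$ be a smooth bounded strictly star-shaped domain and $g\in C^\infty(\partial\Omega,N)$. Let $u_k$ be uniformly bounded solutions of (\ref{eq}) with $\e=\e_k\to0$ and $u_k=g$ on $\partial\Omega$. Then, after passing to a subsequence, there are points $a_1,\dots,a_m\in\Omega$, $m\geq0$, such that $u_k$ converges in $C^1_{loc}(\overline\Omega\setminus\{a_1,\dots,a_m\})$ to a harmonic map $u_*$ into $N$, and
\begin{equation}\label{main}
E_{\e_k}(u_k,\Omega)=\frac1{4\pi}\sum_{j=1}^m\ell_j^2\,|\log\e_k|+O(1),\qquad V_k\,dx\rightharpoonup\sum_{j=1}^m\frac{\ell_j^2}{8\pi}\,\delta_{a_j}.
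\end{equation}
Here $\ell_j>0$ is the least length in the free homotopy class of $u_*$ on a small circle around $a_j$.
\end{thm}

\begin{rem}\rm
The uniform bound follows from the maximum principle if $y\cdot\nabla F(y)\geq0$ for large $|y|$, as is assumed in \cite{MS}. If $N$ is a curve of length $2\pi$, then $\ell_j=2\pi|D_j|$, and (\ref{main}) is the formula asked for in \cite{MS}.
\end{rem}

Quantization does not depend on the boundary condition. Let $\mathcal L$ be the set of finite sums $\sum\ell_i^2/8\pi$, the empty sum included, where the $\ell_i$ are lengths of closed geodesics of $N$, not necessarily prime. In nonpositive curvature, freely homotopic closed geodesics have the same length. Hence $\mathcal L$ has finitely many points in each bounded interval.

\begin{thm}\label{t2}
Assume {\rm(H)} and let $F$ be a potential for $N$.

1) Let $u$ be a bounded nonconstant solution of $\Delta u=\nabla F(u)$ on $\R^2$ with $\int F(u)<\infty$. Then, for the length $\ell$ of some closed geodesic,
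$$\int_{\R^2}F(u)=\frac{\ell^2}{8\pi},\qquad E_1(u,B_R)=\frac{\ell^2}{4\pi}\log R+O(1).$$

2) Let $u_k$ be solutions of (\ref{eq}) in any domain $\Omega$, with $\e_k\to0$, $|u_k|\leq\Lambda$ and $E_{\e_k}(u_k,\Omega)\leq\Lambda|\log\e_k|$. Then, after passing to a subsequence, there are a locally finite set $\Sigma\subset\Omega$, numbers $\mu_a\in\mathcal L\setminus\{0\}$ and a holomorphic function $\Phi$ on $\Omega$ such that
$$V_k\,dx\rightharpoonup\sum_{a\in\Sigma}\mu_a\delta_a,\qquad\frac{e_{\e_k}(u_k)}{|\log\e_k|}\,dx\rightharpoonup\frac12|\Phi|\,dx+2\sum_{a\in\Sigma}\mu_a\delta_a.$$
\end{thm}

When $N$ contains a flat torus, the closed geodesic around a vortex may drift sideways as the radius grows. The drift carries energy of order $|\log\e|$, and its speed need not be quantized.

\begin{thm}\label{t3}
Assume that $N\subset\R^M$ has nonpositive curvature and that $\pi_1(N)$ contains $\mathbb Z^2$. Then there is $b>0$ with the following property. For every $a\in(0,b)$ there are $M'\geq M$, a potential $F$ for $N\times\{0\}\subset\R^{M'}$, and a bounded solution of $\Delta W=\nabla F(W)$ on $\R^2$ with
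$$\int_{\R^2}F(W)=\frac\pi2(b^2-a^2),\qquad E_1(W,B_R)=\pi(b^2+a^2)\log R+O(1).$$
\end{thm}

\begin{rem}\rm
Here $F$ depends on $a$. In the last section we give a single polynomial potential for $S^1\times S^1$ for which a whole interval of values of $a$ occurs, with stable solutions.
\end{rem}

We use several known devices. The bad discs are those of \cite{BBH}, and the counting of vortices by disjoint annuli is in the manner of \cite{J,Sa}. The rescaling in Lemma \ref{grad} is of Brody's type \cite{B}. The Pohozaev identity was used to relate the energy to the potential in \cite{BMR,CM}, and to compute the speed of a geodesic neck in \cite{LW}. In place of the conservation law, we use an estimate for averages of the Hopf differential and the convexity of the Dirichlet energy.

We finish the introduction with the following consequence.

\begin{cor}
For a closed real analytic Riemannian manifold $N$ of nonpositive curvature, the following are equivalent:

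1) $\pi_1(N)$ is hyperbolic;

2) for every smooth isometric embedding of $N$ and every potential $F$, each bounded solution of $\Delta u=\nabla F(u)$ on $\R^2$ has $\int F(u)\in\mathcal L\cup\{\infty\}$;

3) for every smooth isometric embedding and every potential, the conclusion of part 2) of Theorem \ref{t2} holds.
\end{cor}

\begin{proof}
By Theorem \ref{t2}, 1) implies 2) and 3). If 1) fails, $\tilde N$ contains a flat plane. Bangert and Schroeder \cite{BS} proved that an analytic $N$ then contains a closed flat of dimension at least two, so $\mathbb Z^2\subset\pi_1(N)$. In Theorem \ref{t3}, choose $a$ with $\frac\pi2(b^2-a^2)\notin\mathcal L$. Then $W$ contradicts 2), and the maps $W(x/\e)$ contradict 3).
\end{proof}

\section{Preliminary}
In Sections 2 and 3 we assume (H), and all solutions satisfy $|u|\leq\Lambda$. Constants may depend on $F$, on $\Lambda$, and on the constant $A$ when one appears. They do not depend on $\e$. By elliptic estimates,
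\begin{equation}\label{lip}
|\nabla u(x)|\leq C/\e
\end{equation}
if $u$ solves (\ref{eq}) in $B_\e(x)$.

We write $\Pi$ for the nearest point projection to $N$, and $\T_y$ for the orthogonal projection to $T_yN$. The tension field of a map $v$ into $N$ is $\tau(v)=\T_v\Delta v$.

\begin{lem}\label{near}
There is $\delta_0=\delta_0(F)>0$ with the following property. Let $u$ solve (\ref{eq}) in $B_\rho$, $\rho\geq\e$, with $\dist(u,N)\leq\delta_0$ and $|\nabla u|\leq A/\rho$. Put $v=\Pi(u)$ and $n=u-v$. Then on $B_{\rho/2}$
$$|n|\leq\frac{C\e^2}{\rho^2},\quad|\Delta u|\leq\frac C{\rho^2},\quad V\leq\frac{C\e^2}{\rho^4},\quad|\nabla n|\leq\frac{C\e}{\rho^2},\quad|\tau(v)|\leq\frac{C\e}{\rho^3}.$$
\end{lem}

\begin{proof}
Let $d_N=\dist(\cdot,N)$. For small $\delta_0$, we have $\nabla d_N\cdot\nabla F\geq c^2d_N$ and $D^2d_N\geq-C$ on $\{0<d_N\leq\delta_0\}$. Hence
$$\Delta|n|\geq c^2\e^{-2}|n|-C\rho^{-2}\quad\text{where }n\neq0.$$
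On a square of side $\rho/4$ centered at $y\in B_{3\rho/4}$, we compare $|n|$ with
$$C'\frac{\e^2}{\rho^2}+\delta_0\sum_{i=1}^2\frac{\cosh(c(x_i-y_i)/\e)}{\cosh(c\rho/8\e)}.$$
This gives the first estimate on $B_{3\rho/4}$, and the next two follow from it.

Now $\Delta v$, $\Delta n$ and $\Delta\T_v$ are $O(\rho^{-2})$. The gradient estimate on discs of radius $\e/4$ gives the bound for $\nabla n$. Finally, $\T_v\nabla F(v+n)=O(|n|^2)$, and $\T_vn=0$ gives $\T_v\Delta n=-2\nabla\T_v\cdot\nabla n-(\Delta\T_v)n$. These two facts bound $\tau(v)=\T_v\Delta u-\T_v\Delta n$.
\end{proof}

In particular, solutions with $\e\to0$, $\dist(u,N)\leq\delta_0$ and locally bounded gradients subconverge in $C^1_{loc}$ to a harmonic map into $N$.

\subsection{Hopf differential and Pohozaev identity}
Let $z=x_1+ix_2$. The Hopf differential of $u$ is $\omega=\omega(u)=4u_z\cdot u_z$. We have $|\omega|\leq|\nabla u|^2$, with equality where $du$ has rank at most one. Every smooth map satisfies $\omega_{\bar z}=2\Delta u\cdot u_z$. So for a solution of (\ref{eq}),
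\begin{equation}\label{hopf}
\omega_{\bar z}=2V_z.
\end{equation}

Put $P(y,r)=\int_{B_r(y)}V$. Take polar coordinates $(r,\theta)$ centered at $y$, and let $\partial_t=r\partial_r$. Multiplying (\ref{hopf}) by $z-y$ and integrating over $B_r(y)$, we get
\begin{equation}\label{poh}
\int_0^{2\pi}\big(|u_\theta|^2-|u_t|^2+2r^2V\big)\,d\theta=4P(y,r),\qquad\int_0^{2\pi}u_t\cdot u_\theta\,d\theta=0.
\end{equation}
It follows that
\begin{equation}\label{low}
\int_{\partial B_r(y)}e_\e(u)\,ds\geq\frac2r\,P(y,r).
\end{equation}

Fix a radial function $\varrho\in C_c^\infty(B_1\setminus\{0\})$ with $\int\varrho=1$, and set
$$\varrho_r=r^{-2}\varrho(\cdot/r),\qquad\omega_r=\omega*\varrho_r,\qquad\chi_r(z)=\frac1{\pi z}\int_{B_{|z|}}\varrho_r.$$
Then $\partial_{\bar z}\chi_r=\varrho_r$, $|\chi_r|\leq C/r$ and $|\nabla\chi_r|\leq C/r^2$. For $r\leq s$, the function $\chi_r-\chi_s$ is supported in $B_s$. Testing (\ref{hopf}) with its translate gives
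\begin{equation}\label{avg}
|\omega_r(y)-\omega_s(y)|\leq Cr^{-2}P(y,s),\qquad r\leq s.
\end{equation}

\subsection{A gradient estimate}
\begin{lem}\label{liou}
Let $v:\R^2\to N$ be a harmonic map with bounded gradient. Then $\omega(v)$ is a constant $c$, and $|\nabla v|^2\equiv|c|$.
\end{lem}

\begin{proof}
The function $\omega(v)$ is bounded and holomorphic, so it is a constant $c$. Thus $|\nabla v|^2\geq|c|$. Suitable translates of $v$ converge smoothly to a harmonic map $w$ with $\omega(w)=c$ and $|\nabla w|\leq|\nabla w(0)|=\sup|\nabla v|$.

The Bochner formula gives $\Delta|\nabla w|^2\geq2|\nabla dw|^2$, where $\nabla dw$ is the covariant derivative. By the maximum principle, $\nabla dw=0$. If $dw$ had rank two, the lift of $w$ would embed a Euclidean plane isometrically in $\tilde N$, contrary to (H). Hence $\sup|\nabla v|^2=|\nabla w|^2=|c|$.
\end{proof}

\begin{lem}\label{grad}
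For every $A$ there is $K$ with the following property. Let $u$ solve (\ref{eq}) in $B_\rho(x)$. Assume that $F(u)\leq1/K$ there, and that $|\omega_r(y)|\leq Ar^{-2}$ whenever $B_r(y)\subset B_\rho(x)$. Then $|\nabla u(x)|\leq K/\rho$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_k$ with $K=k$. By scaling we take $B_\rho(x)=B_1$. Let $y_k$ maximize $(\frac12-|y|)|\nabla u_k(y)|$, and put $\lambda_k=|\nabla u_k(y_k)|^{-1}$. The maps $w_k(z)=u_k(y_k+\lambda_kz)$ solve (\ref{eq}) with parameter $\e_k/\lambda_k$. They satisfy $|\nabla w_k(0)|=1$ and $|\nabla w_k|\leq2$ on $B_{k/4}$. Also $\dist(w_k,N)\to0$ uniformly.

If $\e_k/\lambda_k$ stays away from zero, then $\Delta w_k\to0$. So $w_k$ subconverges in $C^1_{loc}$ to a bounded nonconstant harmonic function on $\R^2$, which is impossible.

If $\e_k/\lambda_k\to0$ along a subsequence, the limit is a harmonic map $w$ with bounded gradient. By Lemma \ref{liou}, $\omega(w)$ is a constant of modulus one. But the hypothesis on $\omega_r$ is scale invariant, so $|\omega(w)|\leq AR^{-2}$ for every $R$. This is a contradiction.
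\end{proof}

We take $K$ so large that $F(u)\leq1/K$ implies $\dist(u,N)\leq\delta_0$. A point is called \emph{bad} if $F(u)>1/K$ there. By (\ref{lip}), there is $\eta>0$ such that
\begin{equation}\label{eta}
P(y,\e)\geq\eta\quad\text{at every bad point }y.
\end{equation}
Let $X$ be a maximal $2\e$-separated set of bad points and $d=\dist(\cdot,X)$. If $d(x)\geq4\e$, then $B_{d(x)/2}(x)$ contains no bad point.

\section{The proof of Theorems \ref{t1} and \ref{t2}}
We first compute the energy of one neck, and then that of a cluster of vortices. Both theorems are then reduced to these computations.

\subsection{The energy of one neck}
\begin{pro}\label{neck}
Let $u$ solve (\ref{eq}) in $B_{2r_2}$, and let $2\e\leq r_1<r_2$. Assume that $P(0,r_1)\geq1/A$, and that
$$\dist(u,N)\leq\delta_0,\qquad|\nabla u|\leq A/|x|\qquad\text{on }B_{2r_2}\setminus B_{r_1/2}.$$
Let $T=\log(r_2/r_1)$, and let $\ell$ be the least length in the free homotopy class of $\Pi(u)|_{\partial B_{r_1}}$. Then
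$$\Big|E_\e(u,B_{r_2}\setminus B_{r_1})-\frac{\ell^2}{4\pi}T\Big|\leq C,\qquad\Big|P(0,r_2)-\frac{\ell^2}{8\pi}\Big|\,T\leq C.$$
\end{pro}

\begin{proof}
Put $t=\log(r/r_1)$, $v=\Pi(u)$ and $P=P(0,r_2)$. We work on the flat cylinder $Q=[0,T]\times S^1$. In its metric, Lemma \ref{near} gives
\begin{equation}\label{dec}
|\nabla v|\leq C,\qquad|\nabla(u-v)|+|\tau(v)|+r^2V\leq Ce^{-t}.
\end{equation}
In particular $P-P(0,r)\leq Ce^{-t}$. Also $\ell\leq C$, and $P\leq C$ by (\ref{poh}). So there is nothing to prove when $T$ is bounded, and we assume $T\geq1$. Integrating (\ref{poh}) in $t$, we obtain
\begin{equation}\label{ip}
\int_Q(|v_\theta|^2-|v_t|^2)=4PT+O(1),\qquad\int_Qv_t\cdot v_\theta=O(1).
\end{equation}

Lift $v$ to $\tilde v:[0,T]\times\R\to\tilde N$, with $\tilde v(t,\theta+2\pi)=\alpha\tilde v(t,\theta)$ for some $\alpha\in\pi_1(N)$. We claim that there is a unit speed geodesic $\gamma:\R\to\tilde N$, with $\alpha\gamma(s)=\gamma(s+\ell)$, which passes within distance $C$ of both $\tilde v(0,0)$ and $\tilde v(T,0)$.

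If $\alpha=1$, take a geodesic through the two points. If $\alpha\neq1$, both points lie in the set $Y_\alpha=\{p:\dist(p,\alpha p)\leq C\}$. Only finitely many elements of $\pi_1(N)$ move some point of a fixed compact fundamental domain by at most $C$. It follows that $\alpha$ lies in one of finitely many conjugacy classes, and that its centralizer acts cocompactly on $Y_\alpha$. The element $\alpha$ has infinite order, and in a hyperbolic group $\langle\alpha\rangle$ then has finite index in the centralizer \cite[III.$\Gamma$.3.10]{BH}. Hence $Y_\alpha$ lies within a uniform distance of an axis of $\alpha$. This proves the claim.

Let $\gamma(s_0)$ and $\gamma(s_0+\sigma T)$ be the points of $\gamma$ nearest to $\tilde v(0,0)$ and $\tilde v(T,0)$. Then $|\sigma|\leq C$. Put $\beta=\ell/2\pi$. The equivariant map $\gamma(s_0+\sigma t+\beta\theta)$ is within distance $C$ of $\tilde v$ on the two boundary strips of width $\frac12$. We join it to $\tilde v$ along geodesics in these strips. This gives an equivariant, uniformly Lipschitz map $w$ with the boundary values of $\tilde v$, and
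$$\int_Q|\nabla w|^2\leq2\pi T(\sigma^2+\beta^2)+C,\qquad\dist(\tilde v,w)\leq Ct.$$
In nonpositive curvature, the Dirichlet energy is convex along the geodesic homotopy from $\tilde v$ to $w$. Therefore, by (\ref{dec}),
\begin{equation}\label{up}
\int_Q|\nabla v|^2\leq\int_Q|\nabla w|^2+2\int_Q|\tau(v)|\dist(\tilde v,w)\leq2\pi T(\sigma^2+\beta^2)+C.
\end{equation}

Let $\gamma(\psi)$ be the nearest point projection of $\tilde v$ to $\gamma$, and write
$$\psi=s_0+\sigma t+\beta\theta+\psi_1.$$
The function $\psi_1$ is periodic in $\theta$ and is bounded by $C$ at $t=0$ and $t=T$. So $\int_Q\partial_\theta\psi_1=0$ and $\int_Q\partial_t\psi_1=O(1)$. Since the projection is 1-Lipschitz, the tensor $S=dv\cdot dv-d\psi^2$ is nonnegative. Now (\ref{up}) becomes
$$\int_Q\big(|\nabla\psi_1|^2+\operatorname{tr}S\big)\leq C.$$
Consequently, up to errors $O(1)$,
$$\int_Q|v_t|^2=2\pi T\sigma^2,\qquad\int_Q|v_\theta|^2=2\pi T\beta^2,\qquad\int_Qv_t\cdot v_\theta=2\pi T\sigma\beta.$$

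If $\alpha=1$, then $\beta=0$, and (\ref{ip}) gives $PT\leq C$. Since $P\geq1/A$, the length $T$ is bounded and we are done. If $\alpha\neq1$, then $\ell$ is at least the systole of $N$. The second identity in (\ref{ip}) gives $|\sigma|T\leq C$, so $\int_Q|v_t|^2\leq C$. Thus the energy is $\pi\beta^2T+O(1)$, and the first identity gives $4PT=2\pi\beta^2T+O(1)$.
\end{proof}

\subsection{The energy of several vortices}
Let $X$ be a nonempty set of at most $m$ points, $d=\dist(\cdot,X)$ and $s>16\e$. Call $r\in[16\e,s]$ \emph{regular} if no distance between two points of $X$ lies in $[r/8,8r]$. The regular radii form at most $C(m)$ intervals. Their logarithmic lengths add up to $\log(s/\e)$, with an error at most $C(m)$.

Let $r_1<r_2$ be the endpoints of one of these intervals. Then $X$ splits into groups of diameter at most $r_1/8$, whose mutual distances are at least $8r_2$. We pick a point $x_j$ in each group, and call $B_{r_2}(x_j)\setminus B_{r_1}(x_j)$ a neck. We have
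\begin{equation}\label{comp}
\tfrac34|x-x_j|\leq d(x)\leq|x-x_j|\qquad\text{for }r_1/2\leq|x-x_j|\leq2r_2.
\end{equation}
Consecutive intervals are separated by a factor of at least $64$, so all the necks are disjoint. The necks of one interval cover $\{2r_1\leq d\leq r_2/2\}$.

\begin{pro}\label{cluster}
Assume that $1\leq\#X\leq A$, and that $P(x,\e)\geq1/A$ for each $x\in X$. Let $u$ solve (\ref{eq}) on $\{d<3s\}$, with $|\nabla u|\leq A/(d+\e)$, and with $\dist(u,N)\leq\delta_0$ where $d\geq4\e$. Put $P=\int_{\{d<s\}}V$. Then
$$E_\e(u,\{d<s\})=2P\log\frac s\e+O(1),\qquad\dist(P,\mathcal L)\leq\frac C{\log(s/\e)}.$$
\end{pro}

\begin{proof}
By Lemma \ref{near}, $V\leq C\e^2(d+\e)^{-4}$ on $\{d<2s\}$. In particular $P\leq C$. The part of $\{d<s\}$ outside the necks is covered by $\{d\leq16\e\}$ and a bounded number of sets $\{\rho\leq d\leq2\rho\}$ with $\rho\leq s$. Its energy is therefore bounded.

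Consider one interval, and let $T=\log(r_2/r_1)$. By (\ref{comp}), Proposition \ref{neck} applies to each of its necks, and gives lengths $\ell_j$. The discs $B_{r_2}(x_j)$ are disjoint and cover $\{d<r_2/2\}$. Hence
$$\Big|P-\sum_jP(x_j,r_2)\Big|\,T\leq C\frac{\e^2}{r_2^2}\,T\leq C.$$
It follows that $|P-\sum_j\ell_j^2/8\pi|\,T\leq C$, and that these necks have total energy $2PT+O(1)$. Summing over the intervals proves the first assertion. If $\log(s/\e)$ is large, one interval has $T\geq c\log(s/\e)$, and this proves the second.
\end{proof}

\subsection{The proof of Theorem \ref{t1}}
In this subsection constants may also depend on $\Omega$ and $g$. We often omit the index $k$. We may assume $x\cdot\nu\geq c>0$ on $\partial\Omega$, where $\nu$ is the outer normal. With $\mathbf t$ the unit tangent, the Pohozaev identity on $\Omega$ reads
$$2\int_\Omega V+\frac12\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu u|^2=\int_{\partial\Omega}\Big(\frac12(x\cdot\nu)|\partial_{\mathbf t}g|^2-(x\cdot\mathbf t)\,\partial_{\mathbf t}g\cdot\partial_\nu u\Big).$$
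As in \cite{BBH,MS}, it gives
\begin{equation}\label{star}
\int_\Omega V+\int_{\partial\Omega}|\nabla u|^2\leq C.
\end{equation}
Since $V=0$ on $\partial\Omega$, (\ref{hopf}) implies that for every smooth function $Y$
\begin{equation}\label{test}
\int_\Omega\omega\,Y_{\bar z}-2\int_\Omega V\,Y_z=\frac1{2i}\int_{\partial\Omega}\omega\,Y\,dz.
\end{equation}
Taking $Y=\chi_r(\cdot-y)$, we get $|\omega_r(y)|\leq Cr^{-2}$ whenever $B_r(y)\subset\Omega$.

\medskip
\noindent\emph{Step 1. Estimates up to the boundary.} The bound (\ref{lip}) holds on $\overline\Omega$. The first three estimates of Lemma \ref{near} also hold up to the boundary, because $n=0$ there and the same barrier applies.

We claim that Lemma \ref{grad} holds for our solutions on $B_\rho(x)\cap\Omega$, for all $x\in\overline\Omega$ and $\rho\leq1$. In its proof the blow-up scales $\lambda_k$ tend to zero, and the only new case is that $\dist(y_k,\partial\Omega)/\lambda_k$ is bounded. The limit $w$ is then a harmonic function or a harmonic map on a half-plane, and the convergence is in $C^1$ up to the boundary. On the boundary $w$ is constant. Moreover $\nabla w=0$ there, since rescaling multiplies the boundary integral in (\ref{star}) by $\lambda_k$. Extended by this constant, $w$ is $C^1$ and harmonic on $\R^2$. By Liouville's theorem or Lemma \ref{liou} it is constant, which contradicts $|\nabla w(0)|=1$.

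Let $X_k$ be a maximal $2\e$-separated set of bad points, and $d=\dist(\cdot,X_k)$. If $X_k$ is empty, put $d=1$. By (\ref{eta}), with discs intersected with $\Omega$, and by (\ref{star}), $\#X_k$ is bounded. The claim and Lemma \ref{near} give
$$|\nabla u|\leq\frac C{d+\e},\qquad V\leq\frac{C\e^2}{(d+\e)^4}\qquad\text{on }\overline\Omega.$$
Along a subsequence, $X_k$ converges to a set $\{a_1,\dots,a_m\}\subset\overline\Omega$. Away from this set, $u_k$ converges in $C^1_{loc}$ to a harmonic map $u_*$. Also $V_k\,dx\rightharpoonup\sum\mu_j\delta_{a_j}$, with $\mu_j\geq\eta$.

\medskip
\noindent\emph{Step 2. No vortex reaches the boundary.} Suppose $a_j\in\partial\Omega$. Choose $s_k\to0$ so slowly that $\e_k=o(s_k)$, and that the points of $X_k$ which tend to $a_j$ are within $o(s_k)$ of it. The maps $u_k(a_j+s_kz)$ subconverge in $C^1_{loc}$, on a closed half-plane minus the origin, to a harmonic map. By (\ref{star}), its gradient vanishes on the boundary. So its Hopf differential, which is holomorphic, is zero.

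Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and take $Y=(z-a_j)\,\zeta((z-a_j)/s_k)$ in (\ref{test}). The first term tends to zero by what we have just shown. The right side is $O(s_k)$. The remaining term tends to $-2\mu_j\neq0$, a contradiction.

\medskip
\noindent\emph{Step 3. The expansion.} If $m=0$, the energy is bounded by Step 1. Otherwise, fix a small $s>0$. Apply Proposition \ref{neck} to $B_s(a_j)\setminus B_r(a_j)$, let $k\to\infty$, and then let $r\to0$. We get $\mu_j=\ell_j^2/8\pi$. In particular $\ell_j>0$.

The energy on $\{d\geq s\}$ is bounded. So Proposition \ref{cluster} gives numbers $q_k\in\mathcal L$ with
$$E_{\e_k}(u_k,\Omega)=2q_k|\log\e_k|+O(1),\qquad q_k\to\sum_j\mu_j.$$
Since $\mathcal L$ is locally finite, $q_k=\sum_j\mu_j$ for large $k$. This proves Theorem \ref{t1}.\qed

\subsection{The proof of Theorem \ref{t2}}
1) By (\ref{lip}) and $\int F(u)<\infty$, we have $F(u)\to0$ at infinity, and so $\Delta u\to0$. Translates of $u$ by points tending to infinity subconverge in $C^1_{loc}$ to bounded harmonic functions. Hence $\nabla u\to0$ at infinity.

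Letting $s\to\infty$ in (\ref{avg}), we get $|\omega_r|\leq Cr^{-2}$. By Lemma \ref{grad}, $|\nabla u|\leq C/|x|$ for large $|x|$. Also $\int F(u)>0$, since otherwise $u$ would be a bounded harmonic function. Now apply Proposition \ref{neck}, with $r_1$ large and fixed and $r_2\to\infty$.

\medskip
2) The statement is local. After rescaling, we assume $B_5\subset\Omega$ and prove it in $B_1$. Put $L=|\log\e|$.

For $y\in B_4$, integrating (\ref{low}) over $\e^{1/8}<r<1$ gives $P(y,\e^{1/8})\leq4\Lambda$. So for $r\leq\e^{1/4}$, (\ref{avg}) with $s=\e^{1/8}$ gives
$$|\omega_r(y)|\leq Cr^{-2}+CL\e^{-1/4}\leq Cr^{-2}.$$
This fixes the constant $K$ of Lemma \ref{grad}. Let $X_k$ be a maximal $2\e$-separated set of bad points in $B_4$, and $d=\dist(\cdot,X_k)$.

We first bound $\#X_k$. Take any $m$ points of $X_k$ and form their necks as in Section 3.2, with $s=1$. By (\ref{eta}), each circle of a neck encloses potential at least $\eta$ times the number of points in its group. Hence (\ref{low}) gives
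$$\Lambda L\geq2m\eta\,(L-C(m)).$$
For a fixed $m>\Lambda/\eta$, this is false when $k$ is large. So $\#X_k$ is bounded, and we may assume that $X_k$ converges to a finite set $\Sigma$.

Now apply Lemmas \ref{grad} and \ref{near} with $\rho=\min\{d/2,\e^{1/4}\}$. They give
\begin{equation}\label{vb}
V\leq C\e^2(d+\e)^{-4}+C\e\qquad\text{on }B_3.
\end{equation}
Thus $\int_{B_3}V\leq C$, and along a subsequence $V_k\,dx\rightharpoonup\sum\mu_a\delta_a$ in $B_3$, with $\mu_a\geq\eta$. We may also assume that $\omega(u_k)/L$ converges weakly as measures. By (\ref{hopf}), the limit is a holomorphic function $\Phi$ on $B_3$.

With this bound on the potential, (\ref{avg}) gives
\begin{equation}\label{avg2}
|\omega_r(y)-\omega_1(y)|\leq Cr^{-2},\qquad|\omega_1(y)|\leq CL\qquad(y\in B_2,\ r\leq1).
\end{equation}
Put $s_k=L^{-1/2}$. Then $|\omega_r|\leq Cr^{-2}$ for all $r\leq s_k$. We use Lemma \ref{grad} again, with a larger constant $K'$. By (\ref{vb}), $F(u)\leq1/K'$ where $d\geq C'\e$. Together with (\ref{lip}), this yields
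\begin{equation}\label{gb}
|\nabla u|\leq\frac C{d+\e}+\frac C{s_k}\qquad\text{on }B_{3/2}.
\end{equation}

Let $x\in B_1\setminus\Sigma$. By (\ref{gb}), the maps $u_k(x+s_kz)$ subconverge to a harmonic map $w$ on $\R^2$ with bounded gradient. By Lemma \ref{liou}, $\omega(w)$ is a constant $c$ and $|\nabla w|^2=|c|$. For each $R$ we have $s_k^2\omega_{Rs_k}(x)\to c$. By the mean value property, $s_k^2\omega_1(x)\to\Phi(x)$. So (\ref{avg2}) gives $|c-\Phi(x)|\leq CR^{-2}$, and $c=\Phi(x)$.

Therefore $e_{\e_k}(u_k)/L\to\frac12|\Phi|$ at every point of $B_1\setminus\Sigma$. On $\{d\geq s_k\}$ these functions are uniformly bounded, so this region contributes $\frac12|\Phi|\,dx$ to the limit.

Finally, let $a\in\Sigma\cap B_1$. Apply Proposition \ref{cluster}, with $s=s_k$, to the points of $X_k$ which tend to $a$. Since $\log(s_k/\e_k)/L\to1$, the part of $\{d<s_k\}$ near $a$ contributes $2\mu_a\delta_a$, and $\mu_a\in\mathcal L$. This proves Theorem \ref{t2}.\qed

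\section{Spiral necks and the proof of Theorem \ref{t3}}
By the flat torus theorem \cite[II.7.1]{BH}, there is a totally geodesic isometric immersion $\iota:\R^2\to N$ which is periodic under a lattice. After a rotation, the lattice is generated by $(0,2\pi b)$ and $(b_1,b_2)$, with $b,b_1>0$. Fix $a\in(0,b)$ and set
$$h(t,\theta)=\iota(at,b\theta),\qquad t=\log r.$$
This is a harmonic map on $\R\times S^1$, and $z^2\omega(h)=a^2-b^2$. It is invariant under the translation $\sigma(t,\theta)=(t+T_0,\theta+b_2/b)$, where $T_0=b_1/a$.

We first find a solution near infinity which is asymptotic to $h$. Then we extend it to the plane and fit a potential to it.

\subsection{The solution near infinity}
Let $F_0$ be a potential for $N$ which equals $\frac12\dist(\cdot,N)^2$ near $N$.

\begin{lem}\label{ext}
There are $\kappa\in(0,\frac12)$, $R>0$ and a bounded smooth solution of $\Delta U=\nabla F_0(U)$ on $\{r>R\}$, such that $|\nabla(U-h)|\leq Cr^{-1-\kappa}$ and $F_0(U)\leq Cr^{-4}$.
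\end{lem}

\begin{proof}
Let $J$ be the Jacobi operator of $h$ on the cylinder. It is $\nabla^*\nabla$ plus a nonnegative curvature term. We invert it by the Fourier--Laplace transform, as in \cite{T}.

For $\zeta\in\mathbb C$, the operator $J_\zeta=e^{-\zeta t}Je^{\zeta t}$ is elliptic of index zero on the torus $(\R\times S^1)/\sigma$. Let $\zeta$ be imaginary and $J_\zeta\xi=0$. Then $e^{\zeta t}\xi$ is parallel, and $\sigma$ multiplies it by $e^{\zeta T_0}$. The parallel fields form a finite dimensional space, so $J_\zeta$ is invertible for some $\zeta$. By analytic Fredholm theory, it is invertible outside a discrete set. This set has period $2\pi i/T_0$. We may therefore choose $\kappa\in(0,\frac12)$ and $c>0$ such that $J_\zeta$ is invertible for $|\operatorname{Re}\zeta+\kappa|\leq c$.

For $f$ supported in $\{|t-t_1|\leq1\}$, put $f_\zeta=\sum_j(e^{-\zeta t}f)\circ\sigma^j$ and
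$$\xi=\frac{T_0}{2\pi i}\int_{-\kappa}^{-\kappa+2\pi i/T_0}e^{\zeta t}J_\zeta^{-1}f_\zeta\,d\zeta.$$
Then $J\xi=f$. The integrand is periodic in $\zeta$, so the contour may be shifted by $\pm c$. This shows that $e^{\kappa t}\xi$ decays like $e^{-c|t-t_1|}$. A partition of unity now gives a bounded right inverse of
$$J:e^{-\kappa t}C^{2,1/4}\to e^{-\kappa t}C^{0,1/4}.$$
By extension and restriction, we get one on $\{t\geq\log R\}$ whose norm is independent of $R$.

Let $D=\{r>R\}$ with $R$ large. For $\xi$ in the unit ball of $e^{-\kappa t}C^{2,1/4}$, put $v=\exp_h\xi$. From now on $\nabla$ and $\Delta$ are Euclidean, so that $|\nabla^jv|\leq Cr^{-j}$ for $j=1,2$. Let $n$ be the bounded solution of
$$n-\Delta n=\Delta v\ \text{ in }D,\qquad n=0\ \text{ on }\partial D.$$
The barrier $r^{-2}$ and $L^p$ estimates give $\|n\|_{C^{1,1/4}(D\cap B_1(x))}\leq C|x|^{-2}$. We solve
\begin{equation}\label{tan}
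\tau(v)=\T_v\big(2\nabla\T_v\cdot\nabla n+(\Delta\T_v)n\big).
\end{equation}
Multiply by $r^2$ and apply $\T_h$, which is injective on $T_vN$. The equation takes the form
$$-J\xi+\mathcal Q(\xi)=\mathcal R(\xi).$$
Here $\mathcal Q$ is a smooth function of the $2$-jet of $\xi$ which vanishes to second order. So its norm and its Lipschitz constant on the unit ball are $O(R^{-\kappa})$. The term $\mathcal R(\xi)$ is $O(r^{-1})$, and its local $C^{0,1/4}$ norm on the cylinder is $O(r^{-3/4})$. Since $n$ depends linearly on $v$, the corresponding estimates hold for differences. So the norm and the Lipschitz constant of $\mathcal R$ are $O(R^{\kappa-3/4})$. For large $R$, the contraction principle gives a solution of (\ref{tan}).

Put $n'=\T_vn$. Equation (\ref{tan}) says that $\T_v(n'-\Delta n')=0$. Hence $\Delta|n'|^2\geq2|n'|^2$. Since $n'$ vanishes on $\partial D$ and at infinity, $n'=0$. Thus $n$ is normal to $N$ at $v$, and $U=v+n$ satisfies $\Delta U=n=\nabla F_0(U)$. The stated estimates follow from those for $\xi$ and $n$.
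\end{proof}

\subsection{The core and the potential}
A map on a planar domain is \emph{free} if its five derivatives of order one and two are linearly independent at each point. We use the following theorem of G\"unther \cite[Section 5]{G}; see also \cite{Z}.

\medskip
\emph{Let $Z$ be a smooth free map on a closed disc, and let $S$ be a smooth symmetric $2$-tensor supported in a fixed smaller concentric disc. If $S$ is small enough in $C^{2,\alpha}$, there is a smooth map $Y$, compactly supported in the open disc, such that $d(Z+Y)\cdot d(Z+Y)=dZ\cdot dZ+S$.}
\medskip

Let $K_j$ be the modified Bessel functions, which are positive, and put
$$Z=\big(\partial^\alpha K_0(|x|)\big)_{|\alpha|\leq4},\qquad x\neq0.$$
Then $\Delta Z=Z$, the map $Z$ has no zero, and it decays exponentially. It is injective, because $K_0$ determines $r$ and its gradient determines $\theta$.

The map $Z$ is also free. Indeed, a linear relation at $x$ gives an operator
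$$p=c_1\partial_z+c_{-1}\partial_{\bar z}+c_2\partial_z^2+c_{-2}\partial_{\bar z}^2+c_0\Delta$$
such that the $4$-jet of $pK_0$ vanishes at $x$. We have $pK_0=\sum_jc_j(-\frac12)^{|j|}K_{|j|}(r)e^{-ij\theta}$. A trigonometric polynomial of degree two with a zero of order five is zero. So all $c_j=0$.

We put $F_1(y,y')=F_0(y)+\frac12|y'|^2$, where $y'$ stands for all the coordinates added below. The map $U_1=(U,Z,Z)$ solves $\Delta U_1=\nabla F_1(U_1)$ on $D$. For $V_1=F_1(U_1)$ we have
$$0<V_1\leq Cr^{-4},\qquad z^2\omega(U_1)=-c_*+O(r^{-\kappa}),\qquad c_*=b^2-a^2>0.$$

\medskip
\noindent\emph{Step 1. Extension of the Hopf differential.} By (\ref{hopf}), the form $\omega(U_1)\,dz+2V_1\,d\bar z$ is closed. It is $O(r^{-2})$, so its period is zero. It therefore has a primitive $G=c_*/z+O(r^{-1-\kappa})$. Since $G_{\bar z}$ is real, the form $G\,dz+\bar G\,d\bar z$ is closed. Its period is $2\operatorname{Re}(2\pi ic_*)=0$. Hence there is a real function $\psi$ on $D$ with
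$$\psi_{zz}=\omega(U_1),\qquad\psi_{z\bar z}=2V_1>0,\qquad\psi=2c_*\log r+o(1).$$

For large $R_1$, the function $2c_*\log R_1+c_*r^2/(4R_1^2)$ is larger than $\psi$ at $r=R_1/2$ and smaller than $\psi$ at $r=2R_1$. Taking a regularized maximum of the two between these circles, we get a smooth function $\Psi$ on $\R^2$. It satisfies $\Psi_{z\bar z}>0$ everywhere, and $\Psi=\psi$ outside a disc.

\medskip
\noindent\emph{Step 2. A map with Hopf differential $\Psi_{zz}$.} Let $\chi$ be a smooth function which vanishes near $\overline{B_R}$ and equals $1$ outside $B_{2R}$. Let $\chi'\in C_c^\infty(\R^2)$ equal $1$ near $\overline{B_{2R}}$. The map
$$\hat Z=\big(\chi Z,\ \chi'\cdot(1,x_1,x_2,x_1^2,x_1x_2,x_2^2)\big)$$
is free, injective and nowhere zero on $\R^2$. Put $W_0=(\chi U,\hat Z,\hat Z)$. Then $q=\Psi_{zz}-\omega(W_0)$ has compact support.

We correct this error with Nash's spirals \cite{N}. Let $\lambda_1,\lambda_2,\lambda_3$ be the cube roots of unity, and let $l_j$ be real linear functions with $4(\partial_zl_j)^2=\lambda_j$. Let $\chi''\in C_c^\infty(\R^2)$ equal $1$ on the support of $q$, and put
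$$A_j=\chi''\Big(1+\|q\|_\infty+\tfrac23\operatorname{Re}(q\bar\lambda_j)\Big)^{1/2}.$$
Then $\sum_jA_j^2\lambda_j=q$. We append to $W_0$ the three maps $k^{-1}A_je^{ikl_j}$. They add
$$\sum_jA_j^2\,dl_j^2+k^{-2}\sum_jdA_j^2$$
to the induced metric. For large $k$, G\"unther's theorem cancels the second sum by a compactly supported change of the second copy of $\hat Z$.

We obtain a map $W:\R^2\to\R^{M'}$ with $\omega(W)=\Psi_{zz}$. Outside a disc $B$, it equals $U_1$ with some zero coordinates added. We enlarge $B$ so that also $\Psi=\psi$ outside $B$. The first copy of $\hat Z$ shows that $W$ is an injective immersion which misses $N$. Since $W$ approaches $N$ at infinity, it is a proper embedding into $\R^{M'}\setminus N$.

\medskip
\noindent\emph{Step 3. The potential.} Put $V=\frac12\Psi_{z\bar z}>0$. From $\omega(W)_{\bar z}=2\Delta W\cdot W_z$ we get $\Delta W\cdot dW=dV$. On a tubular neighborhood of $W(\R^2)$ in $\R^{M'}\setminus N$, define
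$$F_2(W(x)+\nu)=V(x)+\Delta W(x)\cdot\nu,\qquad\nu\perp dW_x(\R^2).$$
If the neighborhood is thin enough, $F_2$ is positive. Moreover $\nabla F_2(W)=\Delta W$. At the points $W(x)$ with $x\notin B$, the functions $F_1$ and $F_2$ agree to first order.

Let $\vartheta$ be a smooth function with values in $[0,1]$, compactly supported in this neighborhood and equal to $1$ near $W(\overline B)$. Then $F=\vartheta F_2+(1-\vartheta)F_1$ is a potential for $N$, and $\Delta W=\nabla F(W)$ on $\R^2$.

Letting $r\to\infty$ in (\ref{poh}), which does not use (H), we get $4\int F(W)=2\pi(b^2-a^2)$. Lemma \ref{ext} gives $e_1(W)=(a^2+b^2)/2r^2+O(r^{-2-\kappa})$. This proves Theorem \ref{t3}.\qed

\section{An example and some comments}
The potential in Theorem \ref{t3} was built around a single solution. We now show that spiral vortices also occur for a fixed polynomial potential, and that they can be stable. Here a solution is \emph{stable} if
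$$Q(\Xi)=\int_{\R^2}|\nabla\Xi|^2+D^2F(u)(\Xi,\Xi)\geq0$$
for all smooth $\Xi$ with compact support.

\medskip
\noindent{\bf Example.} For $(p,q)\in\mathbb C^2$ and $\delta>0$, let
$$F_\delta(p,q)=\frac14m(q)(1-|p|^2)^2+\frac14(1-|q|^2)^2,\qquad m(q)=1+\delta|q-1|^2.$$
This is a potential for the flat torus $S^1\times S^1$.

\begin{pro}
If $\delta$ is small, then for every $a\in[0,\delta/4]$ there is a bounded stable solution of $\Delta u=\nabla F_\delta(u)$ on $\R^2$ with
$$\int_{\R^2}F_\delta(u)=\frac\pi2(1-a^2),\qquad E_1(u,B_R)=\pi(1+a^2)\log R+O(1).$$
\end{pro}

\begin{proof}
Let $p_0=f_0(r)e^{i\theta}$ be the classical vortex of degree one, and $g_0=(1-f_0^2)^2$. Recall from \cite{HH,BMR} that $0<f_0<1$ for $r>0$, and
$$f_0'(0)>0,\qquad1-f_0^2=r^{-2}+O(r^{-4}),\qquad\int_0^\infty g_0\,r\,dr=1.$$

\medskip
\noindent\emph{Step 1. Existence.} We look for $u=(f(r)e^{i\theta},\rho(r)e^{i\varphi(r)})$ with $\varphi(0)=s\in[0,\pi/4]$. Put $g=(1-f^2)^2$, $h=f-f_0$, $k=\rho-1$ and $y=\varphi'$. With $\Delta=\partial_r^2+r^{-1}\partial_r$, the equations are
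\begin{align*}
(-\Delta+r^{-2}+3f_0^2-1)h&=(m-1)(1-f^2)f-3f_0h^2-h^3,\\
(-\Delta+2)k&=-3k^2-k^3-\rho y^2-\tfrac\delta2g(\rho-\cos\varphi),\\
r\rho^2y&=\frac\delta2\int_0^rg\rho\sin\varphi\;r'\,dr'.
\end{align*}
Call the first operator $L_0$. The function $f_0$ is a positive solution of $(L_0-2f_0^2)f_0=0$, so $L_0\geq2f_0^2$. The potential of $L_0$ tends to $2$ at infinity, so $L_0$ is coercive. By elliptic estimates and the barrier $r^{-2}$, both operators have bounded inverses on the continuous functions which are $O((1+r)^{-2})$. The same bound holds for the first derivative of the solution.

Thus the system is a fixed point equation for $(h,k,y)$, with $\varphi=s+\int_0^ry$. For a large fixed $C_0$ and small $\delta$, the fixed point map preserves the set
\begin{equation}\label{ball}
|h|+|k|\leq C_0\delta(1+r)^{-2},\qquad|y|\leq C_0\delta(1+r)^{-1}.
\end{equation}
This set is complete for the weaker norm
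$$\sup\,(1+r)^{3/2}(|h|+|k|)+\sup\,(1+r)|y|.$$
A change of $y$ of norm one changes $\varphi$ by at most $\log(1+r)$, and the weaker weight absorbs this factor. So the map has Lipschitz constant $O(\delta)$ in this norm. We obtain a solution which depends continuously on $s$. Since $h(0)=0$ and $h'=O(\delta)$, we have $f>0$ for $r>0$.

The third equation gives $r\varphi'=a(s)+O(r^{-2})$, where
$$a(s)=\frac\delta2\int_0^\infty g\rho\sin\varphi\;r\,dr=\frac\delta2\sin s+O(\delta^2).$$
For $s=0$ the fixed point map preserves the condition $y=0$, so $a(0)=0$. Hence $a(s)$ takes every value in $[0,\delta/4]$. Since $f'$ and $\rho'$ are $O(r^{-2})$, the two formulas follow from (\ref{poh}) and (\ref{ball}).

\medskip
\noindent\emph{Step 2. The second variation.} Write $\Xi=(e^{i\theta}A,qB)$, with $q=\rho e^{i\varphi}$, $A=A_1+iA_2$ and $B=B_1+iB_2$. Integrating by parts and using the equation for $q$, we find
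\begin{align*}
Q={}&\int|\nabla(e^{i\theta}A)|^2-m(1-f^2)|A|^2+2mf^2A_1^2\\
&+\int\rho^2|\nabla B|^2+2\rho^4B_1^2+\tfrac\delta2g\rho\cos\varphi\,|B|^2\\
&+\int4\rho^2\varphi'B_1\partial_rB_2+\delta g\rho\sin\varphi\,B_1B_2-4\delta(1-f^2)fA_1\,(q-1)\cdot(qB).
\end{align*}
This form is invariant under translations of $(A,B)$ in $\theta$. So it is enough to consider radial pairs $(A,B)$, and pairs with mean zero on every circle.

\medskip
\noindent\emph{Step 3. Radial pairs.} The terms in $A_2$ have a nonnegative sum, because $f$ is a positive solution of the corresponding equation. Since $L_0$ is coercive, the terms in $A_1$ in the first line are at least $c\int A_1^2$.

Let $w=(1+r)^{-3}$. By (\ref{ball}), $g\rho\cos\varphi\geq g_0/\sqrt2-C\delta w$. The integrand of the third line is bounded by
$$C\delta^{1/2}(A_1^2+B_1^2+|\nabla B|^2)+\delta^{3/2}wB_2^2.$$
Therefore
$$Q\geq c\int\big(A_1^2+B_1^2+|\nabla B|^2+\delta g_0B_2^2\big)-C\delta^{3/2}\int wB_2^2.$$
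The weighted Poincar\'e inequality $\int wB_2^2\leq C\int(|\nabla B_2|^2+g_0B_2^2)$ shows that $Q\geq0$ for small $\delta$.

\medskip
\noindent\emph{Step 4. Pairs with mean zero.} Let $H$ be the Hilbert space of these pairs with the norm
$$\|(A,B)\|^2=\int|\nabla(e^{i\theta}A)|^2+|\nabla B|^2+A_1^2+B_1^2+\frac{|A|^2+|B|^2}{(1+r)^2}.$$
Pairs with compact support are dense in $H$. Let $Q_0$ be the form for $\delta=0$. By (\ref{ball}), $|Q-Q_0|\leq C\delta\|\cdot\|^2$.

On each circle, $\int r^{-2}|B|^2\leq\int|\nabla B|^2$, and the same holds for $A$. So the part of $Q_0$ in $B$ is coercive. The part in $A$ is the second variation at $p_0$. By \cite{DFK}, it is nonnegative on all fields of finite norm, and vanishes only on the span of $\partial_1p_0$ and $\partial_2p_0$. After integration by parts in $\theta$, its integrand for large $r$ is
$$|\nabla A|^2+2f_0^2A_1^2+4r^{-2}A_1\partial_\theta A_2+O(r^{-4})|A|^2.$$
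On large circles this controls the integrand of the norm. Thus $Q_0$ is coercive up to a compact term. It follows that $Q_0$ is coercive on the subspace $H'$ of codimension two defined by
$$\int_{\{r<1\}}(e^{i\theta}A)\cdot\partial_jp_0=0,\qquad j=1,2.$$
So $Q\geq0$ on $H'$ for small $\delta$.

The field $\partial_1u$ corresponds to $A=f'\cos\theta-i(f/r)\sin\theta$ and $B=(\rho'/\rho+i\varphi')\cos\theta$, and $\partial_2u$ is similar. Both belong to $H$. They solve the linearized equation, so they lie in the kernel of $Q$. On the unit disc they are close to $(\partial_jp_0,0)$, so they span a complement of $H'$. Hence $Q\geq0$ on $H$.
\end{proof}

Our results do not cover manifolds with some positive curvature, where the proofs of Lemma \ref{liou} and of (\ref{up}) break down. Within nonpositive curvature, two questions remain.

\medskip
\noindent{\bf Problem 1.} Does Theorem \ref{t2} hold for every smooth $N$ of nonpositive curvature whose fundamental group contains no $\mathbb Z^2$? A positive solution of the flat closing problem would imply this.

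\medskip
\noindent{\bf Problem 2.} If $N$ has nonpositive curvature and $\pi_1(N)$ contains $\mathbb Z^2$, does quantization fail for a generic potential?

\end{document}
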